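\documentclass[12pt, reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,a4wide}
\usepackage[colorlinks, citecolor=blue, linkcolor=red]{hyperref}

\theoremstyle{plain}
\newtheorem{teo}{Theorem}[section]
\newtheorem{lemma}[teo]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[teo]{Remark}
\numberwithin{equation}{section}

\def\Ric{{\mathrm{Ric}}}
\def\dv{\operatorname{div}}
\def\SS{{\mathbb S}}
\def\RR{{\mathbb R}}
\def\MM{{\mathcal M}}
\def\II{{\mathcal I}}
\def\eps{\varepsilon}

\title[Complete Stationary Vacuum Spacetimes]{Asymptotic Flatness and Rigidity of \\ Complete Stationary Vacuum Spacetimes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study stationary solutions of the vacuum Einstein equations $\Ric_g=\lambda g$ which are complete, possibly with a compact spatial boundary, without imposing any condition at infinity. We prove that (i) in dimension four, for $\lambda=0$, there are finitely many ends and each of them is either asymptotically flat or parabolic, (ii) the first alternative occurs exactly when the end is diffeomorphic to $\RR^3$ minus a ball, and (iii) for $\lambda>0$ there are no geodesically complete solutions of dimension at most ten. Statement (i) extends a theorem of Anderson from static to stationary solutions; (ii) removes from a theorem of Reiris the lower bound on the norm of the Killing field; (iii) was known in dimension four and for static solutions. The proofs start from a Bakry--\'Emery form of the equations and a gradient estimate along geodesics. For (i) we also show that a non-parabolic end of an orientable three-manifold is spherical if it has non-negative Ricci curvature.
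\end{abstract}

\maketitle

\centerline{\bf AMS subject classification: 53C21, 53C24, 53C50, 83C30}

\section{Introduction}

A basic question in General Relativity is how much of the behaviour at infinity of a time-independent gravitational field is dictated by the field equations alone. The classical rigidity and uniqueness theorems, starting with that of Lichnerowicz \cite{lic}, assume asymptotic flatness, and one would like to replace this assumption by completeness.

Let $(\MM^{n+1},g)$ be a Lorentzian manifold with a timelike Killing field $X$. Locally we can write $X=\partial_t$ and
$$
g=-u^2(dt+\theta)^2+h,
$$
where $h$ is a Riemannian metric on the space of orbits $N^n$, $u>0$ is the norm of $X$ and $\theta$ is a one-form on $N$. Put $F=d\theta$, $F^2_{ij}=F_{ik}F_{jk}$ and $|F|^2=F_{ij}F_{ij}$. The equation $\Ric_g=\lambda g$ is equivalent to the system
\begin{align}
\Ric_h&=\lambda h+\frac{\nabla^2u}{u}-\frac12u^2F^2,\label{e1}\\
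\Delta u&=-\lambda u-\frac14u^3|F|^2,\label{e2}\\
dF&=0,\qquad \dv(u^3F)=0\label{e3}
\end{align}
(see \cite{chen,cormin}). We call $(N^n,h,u,F)$, with $N$ connected, a \emph{stationary solution}, and a \emph{static} one if $F=0$. It is \emph{complete} if $\partial N$ is compact, possibly empty, and $(N,h)$ is a complete metric space. The boundary should be thought of as enclosing matter, horizons and ergoregions. We impose no condition on it, except that the data are smooth and $u>0$ there.

The conformal metric
$$
\gamma=u^2h
$$
will be central. For $n=3$ it is known as the harmonic metric, and $u^2\Delta_\gamma$ is the wave operator of $g$ acting on time-independent functions. We say that an end of $N^3$ is \emph{parabolic} if it is parabolic for $\gamma$, that is, if it has zero capacity. We say that it is \emph{asymptotically flat} if it has a neighbourhood diffeomorphic to $\RR^3$ minus a ball on which, after multiplying $X$ by a constant,
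\begin{equation}\label{af}
|h_{ij}-\delta_{ij}|+|x||\partial h_{ij}|=O(|x|^{-\alpha}),\qquad u-1=O(|x|^{-1}),\qquad |du|+|F|=O(|x|^{-2})
\end{equation}
for some $\alpha>0$.

\medskip

Consider first $n=3$ and $\lambda=0$. Anderson \cite{and1} proved that complete solutions without boundary are flat (see also \cite{cormin,chen}). For static solutions with boundary he showed in \cite{and2} that there are finitely many ends, each asymptotically flat or parabolic, the latter notion being expressed there by a growth condition. Reiris \cite{rei3} proved that static ends diffeomorphic to $\RR^3$ minus a ball are asymptotically flat, and in \cite{rei4} he established the completeness of $\gamma$ in the static case on the way to his classification of static black holes. In the presence of rotation, the best result we know is also due to Reiris \cite{rei1}: an end is asymptotically flat if it is diffeomorphic to $\RR^3$ minus a ball \emph{and} $u$ is bounded away from zero on it.

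These works leave two questions which, as far as we know, have remained open. Does Anderson's alternative hold for stationary solutions? Can the lower bound on $u$, which is itself a condition at infinity, be removed? We answer both in the affirmative.

\begin{teo}\label{t-dich}
Let $(N^3,h,u,F)$ be a complete, orientable stationary solution with $\lambda=0$. Then $\gamma$ is complete, $N$ has finitely many ends, and each end is either asymptotically flat or parabolic.
\end{teo}

Nothing is assumed on $u$, on the curvature or on the topology, which a priori could be infinite. Both alternatives occur: the far region of the Kerr solution is asymptotically flat, while the Kasner solutions with toroidal sections and the periodic solutions of \cite{kornic} have parabolic ends. It is the topology that decides between them.

\begin{teo}\label{t-af}
Under the assumptions of Theorem \ref{t-dich}, an end is asymptotically flat if and only if it has a neighbourhood diffeomorphic to $\RR^3$ minus a ball.
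\end{teo}

\begin{rem}
Condition \eqref{af} allows a non-zero NUT charge $\int_{\SS^2}F$, as it must in view of the Taub--NUT solution. This charge vanishes when $\MM=\RR\times N$. In that case, since we prove that $u\to1$, the theorem of \cite{rei1} applies and improves \eqref{af} to Schwarzschildian fall-off.
\end{rem}

For $\lambda>0$, B.-L. Chen \cite{chen} proved that there are no geodesically complete stationary spacetimes of dimension four, and no static ones of any dimension. The four-dimensional proofs use the fact that $F$ is dual to a one-form. We remove the static assumption in dimensions five to ten.

\begin{teo}\label{t-hd}
Let $(\MM^{n+1},g)$, $4\le n+1\le10$, be a geodesically complete Lorentzian manifold with $\Ric_g=\lambda g$, $\lambda>0$. Then $(\MM,g)$ has no everywhere timelike Killing field.
\end{teo}

As in \cite{chen}, no causality condition is required, and the space of orbits need not be a manifold. Our argument breaks down in dimension eleven and higher, where we do not know the answer.

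\medskip

The strategy comes from the work of Catino, Mastrolia and Monticelli \cite{cmm} on critical metrics of $\int R^2$. They take $\log|R|$ as a potential, so that the Euler--Lagrange equation becomes a lower bound for a Bakry--\'Emery Ricci tensor. A gradient estimate, integrated along geodesics, then bounds $|R|$ from below, and this bound is played against finiteness of the energy. (Bakry--\'Emery tensors are also used for static metrics in \cite{rei4}.) Here $u$ takes the place of $|R|$, and finiteness of a $\gamma$-length $\int u\,ds$ takes the place of finite energy. The new difficulty is that the term $F^2$ in \eqref{e1} has the wrong sign and is not known to be bounded. Passing to $\gamma$ absorbs it in every dimension, but $\gamma$ is not known to be complete. We therefore prove the gradient estimate in integral form along a single minimizing geodesic, a device borrowed from the theory of stable minimal hypersurfaces \cite{fc,sheye,cmr}.

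A second ingredient of Theorem \ref{t-dich} is purely Riemannian. We show that a non-parabolic end with $\Ric\ge0$ of an orientable three-manifold is diffeomorphic to $\SS^2\times[0,\infty)$. The proof combines the Gauss--Bonnet formula on level sets of harmonic functions, in the spirit of \cite{stern,munwan}, with a count of $L^2$ harmonic forms on finite covers. On such an end we can use the volume growth theorem of Reiris \cite{rei2}, on which Theorems \ref{t-dich} and \ref{t-af} both depend.

Section \ref{sec2} contains the Bakry--\'Emery form of the equations and the estimate along geodesics. Theorems \ref{t-dich} and \ref{t-af} are proved in Section \ref{sec3}, and Theorem \ref{t-hd} in Section \ref{sec4}.

\section{The field equations}\label{sec2}

In this section, operators and norms without a subscript refer to $h$. We set $w=\log u$.

\begin{lemma}\label{l-be}
Every stationary solution satisfies
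\begin{equation}\label{be}
\Ric_\gamma+(n-3)\nabla^2_\gamma w+(n-5)\,dw\otimes dw=2\lambda h+\frac{u^2}{2}\Big(\frac12|F|^2h-F^2\Big)\ge 2\lambda h.
\end{equation}
\end{lemma}

\begin{proof}
Since $\gamma=e^{2w}h$,
\begin{align*}
\Ric_\gamma&=\Ric_h-(n-2)(\nabla^2w-dw\otimes dw)-\big(\Delta w+(n-2)|\nabla w|^2\big)h,\\
\nabla^2_\gamma w&=\nabla^2w-2\,dw\otimes dw+|\nabla w|^2h.
\end{align*}
Hence the left-hand side of \eqref{be} equals $\Ric_h-u^{-1}\nabla^2u-u^{-1}(\Delta u)h$, and the identity follows from \eqref{e1} and \eqref{e2}. The tensor $F^2$ is non-negative, has trace $|F|^2$, and its non-zero eigenvalues have even multiplicity. Thus $F^2\le\frac12|F|^2h$.
\end{proof}

Along a $\gamma$-geodesic we denote by $s$ the $h$-arclength and by $\sigma$ the $\gamma$-arclength, so that $d\sigma=u\,ds$. The traced index form is
$$
\II(\varphi)=\int\Big((n-1)\varphi_\sigma^2-\Ric_\gamma(\partial_\sigma,\partial_\sigma)\varphi^2\Big)\,d\sigma .
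$$

\begin{lemma}\label{l-index}
Consider a $\gamma$-geodesic parametrized by $s\in[0,\ell]$ and a Lipschitz function $\psi$ with $\psi(0)=0$. Then
\begin{multline}\label{index}
\II(u^{1/2}\psi)\le\int_0^\ell\Big((n-1)\psi_s^2+(5-n)w_s\psi\psi_s-\frac{9-n}{4}w_s^2\psi^2-2\lambda\psi^2\Big)\,ds\\
+(n-3)\,w_s(\ell)\,\psi(\ell)^2 .
\end{multline}
\end{lemma}

\begin{proof}
Let $\varphi=u^{1/2}\psi$. By \eqref{be},
$$
-\Ric_\gamma(\partial_\sigma,\partial_\sigma)\le(n-3)w_{\sigma\sigma}+(n-5)w_\sigma^2-2\lambda u^{-2}.
$$
We integrate the term $w_{\sigma\sigma}\varphi^2$ by parts. This produces the boundary term in \eqref{index} and the integral
$$
\int\Big((n-1)\varphi_\sigma^2-2(n-3)w_\sigma\varphi\varphi_\sigma+(n-5)w_\sigma^2\varphi^2-2\lambda u^{-2}\varphi^2\Big)\,d\sigma.
$$
In the variable $s$ the integrand becomes
$$
(n-1)\big(\psi_s+\tfrac12w_s\psi\big)^2-2(n-3)w_s\psi\big(\psi_s+\tfrac12w_s\psi\big)+(n-5)w_s^2\psi^2-2\lambda\psi^2,
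$$
and expanding gives \eqref{index}.
\end{proof}

We shall apply this to the following geodesics. Let the solution be complete and non-compact. Let $Y=\partial N$, or let $Y$ be a point if the boundary is empty, and put $\Omega_\ell=\{d_h(\cdot,Y)<\ell\}$. As $\overline\Omega_\ell$ is compact, there is a curve $c_\ell$ from $Y$ to $N\setminus\Omega_\ell$ of least $\gamma$-length $L(\ell)$. It is a $\gamma$-geodesic of $h$-length at least $\ell$, and $\II(\varphi)\ge0$ on it whenever $\varphi$ vanishes at the endpoints.

\begin{lemma}\label{l-ray}
Either $L(\ell)\to\infty$ as $\ell\to\infty$, or there is a $\gamma$-geodesic, defined for $s\in[0,\infty)$, on which $\int_0^\infty u\,ds<\infty$ and $\II(\varphi)\ge0$ for every compactly supported Lipschitz function $\varphi$ with $\varphi(0)=0$.
\end{lemma}

\begin{proof}
The function $L$ is non-decreasing; suppose it is bounded. Parametrized by $s$, the curves $c_\ell$ solve a fixed second order ODE, have unit $h$-speed, and stay in a compact set for bounded $s$. A sequence of them therefore converges smoothly on bounded intervals. The limit satisfies $\int_0^\infty u\,ds\le\sup L$ and inherits the inequality $\II\ge0$.
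\end{proof}

\section{Dimension four}\label{sec3}

Throughout this section $(N^3,h,u,F)$ is a complete, non-compact, orientable stationary solution with $\lambda=0$. Operators, norms and distances now refer to $\gamma$, and $c,C$ denote positive constants which may change from line to line.

\subsection{The harmonic metric}

Let $\omega=u^3*_hF$ be the twist one-form. For $n=3$, identity \eqref{be} takes the classical form
\begin{equation}\label{ric3}
\Ric_\gamma=2\,dw\otimes dw+\frac{1}{2u^4}\,\omega\otimes\omega .
\end{equation}

\begin{lemma}\label{l-complete}
The metric $\gamma$ is complete.
\end{lemma}

\begin{proof}
If $L(\ell)\to\infty$, then $\gamma$-bounded sets are $h$-bounded and we are done. Otherwise take the geodesic of Lemma \ref{l-ray} and parametrize it by $\sigma\in[0,a)$, $a<\infty$. By \eqref{ric3},
$$
\int_0^a w_\sigma^2\varphi^2\,d\sigma\le\int_0^a\varphi_\sigma^2\,d\sigma .
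$$
Substitute $a-\sigma=ae^{-\tau}$ and $\varphi=(a-\sigma)^{1/2}\zeta(\tau)$, where $\zeta$ has compact support and $\zeta(0)=0$. We get
$$
\int_0^\infty w_\tau^2\zeta^2\,d\tau\le\int_0^\infty\Big(\zeta_\tau^2+\frac14\zeta^2\Big)\,d\tau .
$$
Let $\zeta=1$ on $[1,T]$, with linear transitions to $0$ on $[0,1]$ and $[T,T+1]$. This gives the gradient estimate
$$
\int_1^Tw_\tau^2\,d\tau\le\frac{T-1}{4}+3 .
$$
By the Cauchy--Schwarz inequality, $|w(T)-w(1)|\le\frac{T-1}{2}+3$ for all $T>1$. Hence
\begin{equation}\label{lower}
u\ge c\,(a-\sigma)^{1/2}.
\end{equation}
The $h$-length $\int_0^a u^{-1}d\sigma$ of the geodesic is then finite, a contradiction.
\end{proof}

\begin{rem}
The value of the constant in the gradient estimate matters, since the proof needs an exponent smaller than $1$ in \eqref{lower}. The exponent $1/2$ is the one observed at a Rindler horizon.
\end{rem}

The next lemma comes from the harmonic map structure of the equations. Its first part is essentially contained in \cite{and1,cormin}.

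\begin{lemma}\label{l-curv}
Let $e=4|dw|^2+u^{-4}|\omega|^2$, which is twice the scalar curvature of $\gamma$. Then
$$
e\le 48\,d(\cdot,\partial N)^{-2},
$$
with $e\equiv0$ if $\partial N=\emptyset$. Moreover $\Delta e^{1/4}\ge0$ wherever $e>0$.
\end{lemma}

\begin{proof}
Equations \eqref{e2} and \eqref{e3} read
$$
d\omega=0,\qquad \dv(u^{-4}\omega)=0,\qquad \Delta\log u^2=-u^{-4}|\omega|^2 .
$$
Locally $\omega=d\chi$, and these equations say that $\phi=(\chi,u^2)$ is a harmonic map into the hyperbolic upper half-plane $(\mathbb H^2,g_{\mathbb H})$. We have $e=|d\phi|^2$ and, by \eqref{ric3}, $\Ric_\gamma=\frac12\phi^*g_{\mathbb H}$. The target has negative curvature and $\phi^*g_{\mathbb H}$ has rank at most two, so the Bochner formula gives
\begin{equation}\label{boch}
\frac12\Delta e\ge|\nabla d\phi|^2+\frac12|\phi^*g_{\mathbb H}|^2\ge|\nabla d\phi|^2+\frac14e^2 .
\end{equation}
Each component of $\nabla d\phi$ is symmetric and trace-free, whence $|\nabla d\phi|^2\ge\frac32|\nabla|d\phi||^2$. Thus $|d\phi|\,\Delta|d\phi|\ge\frac12|\nabla|d\phi||^2$, which is the second assertion.

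For the first, let $a<d(x,\partial N)$ and $\varrho=d(x,\cdot)$. By Lemma \ref{l-complete}, the function $P=(a^2-\varrho^2)^2e$ attains its maximum on $\overline B_a(x)$. We may assume that this maximum is positive and, by Calabi's trick, that $\varrho^2$ is smooth at the maximum point. There, using \eqref{boch} and $\Delta\varrho^2\le6$,
$$
0\ge\Delta\log P\ge\frac e2-\frac{12}{a^2-\varrho^2}-\frac{24\varrho^2}{(a^2-\varrho^2)^2}.
$$
Therefore $a^4e(x)\le\max P\le48a^2$.
\end{proof}

When $\partial N=\emptyset$, Lemmas \ref{l-complete} and \ref{l-curv} give back Anderson's theorem.

\subsection{Ends with non-negative Ricci curvature}\label{ss-ends}

We shall use the following known results.

\begin{itemize}
\item[(A)] (Liu \cite{liu}) Let $M$ be complete, with $\Ric\ge0$ outside a compact set, and let $o\in M$. For every $\mu>0$ there is $m_\mu$ such that, for all $s>0$, every subset $Z$ of $\overline B_s(o)$ is covered by at most $m_\mu$ balls of radius $\mu s$ centred in $Z$. In particular $M$ has finitely many ends.
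\item[(B)] (Reiris \cite{rei2}) A complete metric on $\RR^3$ minus an open ball, with $\Ric\ge0$ and $|\Ric|=O(r^{-2})$, has cubic volume growth.
\item[(C)] (Bando, Kasue and Nakajima \cite{bkn}) Let $M^n$, $n\ge3$, be complete and one-ended, with $|B_s(o)|\ge cs^n$ and with curvature $O(r^{-2-\eps})$, $\eps>0$. Then $M$ is asymptotically locally Euclidean. That is, its end is the quotient of $\RR^n$ minus a ball by a finite subgroup of $O(n)$ acting freely, and the metric satisfies the first condition in \eqref{af} for some $\alpha>0$.
\item[(D)] (Perelman, see \cite{mortia}; Hempel \cite{hem}) A closed simply connected three-manifold is diffeomorphic to $\SS^3$. The fundamental group of a compact three-manifold is residually finite.
\end{itemize}

In the rest of this subsection, $(M^3,\gamma)$ is any connected, complete, orientable manifold without boundary, with one end, such that $\Ric\ge0$ on $\{r\ge r_0\}$. Here $r=d(o,\cdot)$. By a \emph{surface} we mean a closed, connected, embedded, two-sided surface. The first lemma uses the trace argument of P.~Li \cite{li}.

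\begin{lemma}\label{l-cover}
There is a constant $C_0$ with the following property. If a connected $d$-sheeted cover $\hat M$ of $M$ contains $m$ disjoint surfaces whose union has connected complement, then $m\le C_0d$.
\end{lemma}

\begin{proof}
Call the surfaces $\Sigma_1,\dots,\Sigma_m$. There are loops $l_i$ with intersection numbers $l_i\cdot\Sigma_j=\delta_{ij}$. Hence there are closed, compactly supported one-forms with periods $\delta_{ij}$ on these loops. Subtract from each form its $L^2$ projection onto the closure of $dC_c^\infty(\hat M)$. This does not change the periods, so we obtain an $m$-dimensional space $\mathcal H$ of closed and co-closed $L^2$ one-forms on $\hat M$.

For $\xi\in\mathcal H$ define $q_\xi\in L^2(M)$ by
$$
q_\xi(x)=\Big(\sum_{\hat x\mapsto x}|\xi(\hat x)|^2\Big)^{1/2}.
$$
Let $K=\overline B_{r_0}(o)$ and $K'=\overline B_{r_0+1}(o)$, and choose $k\ge0$ with $\Ric\ge-k$ on $M$. By the Bochner formula and Kato's inequality, $\Delta q_\xi\ge-kq_\xi$ on $M$ and $\Delta q_\xi\ge0$ outside $K$, in the weak sense. So $(q_\xi-\max_Kq_\xi)^+$ is a non-negative subharmonic function in $L^2(M)$ which vanishes on $K$. By Yau's theorem \cite{yau} it is identically zero. The local mean value inequality now gives
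$$
\sup_Mq_\xi^2=\max_Kq_\xi^2\le C\int_{K'}q_\xi^2,
$$
where $C$ does not depend on the cover.

Let $\xi_1,\dots,\xi_m$ be a basis of $\mathcal H$ which is orthonormal for the quadratic form $\int_{K'}q_\xi^2$. For $x\in M$, evaluation at the points above $x$ is a linear map on $\mathcal H$ of rank at most $3d$ and squared operator norm at most $C$. Its squared Hilbert--Schmidt norm $\sum_iq_{\xi_i}(x)^2$ is therefore at most $3dC$. Integrating over $K'$ gives $m\le3dC|K'|$.
\end{proof}

Take $d=1$, a family $\{\Sigma_i\}$ of maximal cardinality, and loops $l_i$ which cross $\Sigma_i$ once and miss the other surfaces. A non-separating surface disjoint from all the $\Sigma_i$ and $l_i$ could be added to the family. Hence
\begin{equation}\label{sep}
\text{every surface outside a fixed compact set separates }M.
\end{equation}

We next construct an exhaustion with connected boundaries, following a familiar pattern (compare \cite{litam}). Let $\rho$ be a smooth function with $|\rho-r|\le1$, and choose $s_0$ large such that all $s_k=2^ks_0$ are regular values of $\rho$. Remove from $M$ the component of $\{\rho\le s_k\}$ containing $o$, and let $U_k$ be the unbounded component of what is left. Then $M\setminus U_k$ is compact and connected, and
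$$
\Gamma_k=\partial U_k\subset\{|r-s_k|\le1\}.
$$
Both sides of $\Gamma_k$ are connected, so $\Gamma_k$ is connected by \eqref{sep}. Note that $U_k\subset\{r\ge s_k-1\}$, and that every unbounded connected subset of $\{r>s_k+1\}$ lies in $U_k$.

If $M$ is non-parabolic, we denote by $G$ its minimal positive Green's function with pole $o$. The Cheng--Yau estimate \cite{cheyau} gives $|\nabla G|\le CG/r$ for large $r$. Let $s$ be large and let $Z\subset\{s/2\le r\le4s\}$ be connected. By (A), any two points of $Z$ are joined by a chain of boundedly many balls of radius $s/20$ centred in $Z$. Using the Bishop--Gromov inequality and the Cheng--Yau estimate along the chain, we get, for all $z,z'\in Z$,
\begin{equation}\label{chain}
|B_{s/20}(z)|\le C|B_{s/20}(z')|,\qquad G(z)\le CG(z'),
\end{equation}
with $C$ independent of $s$ and $Z$.

Set $G_k=\max_{\Gamma_k}G$. By minimality of $G$ we have $G\le G_k$ on $U_k$ and $\inf_M G=0$. The minimum principle then gives $\min_{\Gamma_k}G\to0$, and \eqref{chain} gives $G_k\to0$. Thus $G$ and $|\nabla G|$ tend to zero at infinity. The level sets $\Sigma_\tau=\{G=\tau\}$ are compact, the flux of $\nabla G$ through a regular one equals $1$, and by the coarea formula
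\begin{equation}\label{energy}
\int_{\{G\le\tau\}}|\nabla G|^2=\tau .
\end{equation}

\begin{lemma}\label{l-spheres}
If $M$ is non-parabolic, there are arbitrarily small regular values $\tau$ of $G$ for which some component of $\Sigma_\tau$ is a sphere.
\end{lemma}

\begin{proof}
Suppose not. Then there is $\tau_0>0$ such that $\Ric\ge0$ on $\{G<\tau_0\}$ and every regular level $\Sigma_\tau$, $\tau<\tau_0$, has non-positive Euler characteristic. On such a level let $\nu=\nabla G/|\nabla G|$, and let $A$, $H$ and $K_\Sigma$ be the second fundamental form, the mean curvature and the Gauss curvature. Let $R$ be the scalar curvature of $M$. By the Bochner formula and the Gauss equation,
\begin{equation}\label{gauss}
\frac{\Delta|\nabla G|}{|\nabla G|}\ge|A|^2+\Ric(\nu,\nu)=H^2-2K_\Sigma+\big(R-\Ric(\nu,\nu)\big)\ge H^2-2K_\Sigma .
\end{equation}

Let $W(\tau)=\int_{\Sigma_\tau}|\nabla G|^2$. We apply the divergence theorem to $|\nabla G|\nabla G$, and use the coarea formula and Sard's theorem. It follows that $W$ extends from the regular values to a locally absolutely continuous function, with
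$$
W'(\tau)=\int_{\Sigma_\tau}\partial_\nu|\nabla G|=-\int_{\Sigma_\tau}H|\nabla G|\qquad\text{for a.e. }\tau.
$$
In particular $(W')^2\le W\int_{\Sigma_\tau}H^2$.

On $\{G<\tau_0\}$ the function $|\nabla G|$ is subharmonic. So $\Delta|\nabla G|$ is a non-negative measure, and it dominates its restriction to $\{\nabla G\ne0\}$. For $0\le\eta\in C_c^\infty(0,\tau_0)$ we deduce
$$
\int W\eta''\,d\tau=\int_M|\nabla G|\,\Delta(\eta\circ G)\ge\int\eta(\tau)\int_{\Sigma_\tau}\frac{\Delta|\nabla G|}{|\nabla G|}\,d\tau\ge\int\eta\,\frac{(W')^2}{W}\,d\tau,
$$
where the last step uses \eqref{gauss} and the Gauss--Bonnet formula.

Thus $W$ is convex. Moreover $W(\tau)\le\max_{\Sigma_\tau}|\nabla G|$ at regular values, so $W(\tau)\to0$ as $\tau\to0$. Hence $W$ is non-decreasing, and it is positive on $(0,\tau_0)$ because it is positive at regular values. The inequality $W''\ge(W')^2/W$ now says that $\log W$ is convex. But a convex function on a bounded interval is bounded below, and this contradicts $W(\tau)\to0$.
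\end{proof}

\begin{lemma}\label{l-top}
If $M$ is non-parabolic, its end has a neighbourhood diffeomorphic to $\SS^2\times[0,\infty)$.
\end{lemma}

\begin{proof}
Lemma \ref{l-spheres} gives spheres $S_j$, contained in regular levels of $G$, which leave every compact set. By \eqref{sep}, and since $M$ has one end, for large $j$ the sphere $S_j$ bounds a compact domain $D_j$. This domain contains $o$, for otherwise $G$ would be constant on it. It therefore contains every ball $B_s(o)$ which misses $S_j$. Passing to a subsequence, the $D_j$ form a nested exhaustion of $M$. Each $P_j=\overline{D_{j+1}\setminus D_j}$ is a compact connected manifold bounded by two spheres.

We claim that $P_j$ is simply connected for all large $j$. If not, after passing to a further subsequence of the spheres, no $P_j$ is simply connected. By (D), each $\pi_1(P_j)$ surjects onto a non-trivial finite group $Q_j$. Fix $k$. By van Kampen's theorem,
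$$
\pi_1(M)=\pi_1(D_1)*\pi_1(P_1)*\dots*\pi_1(P_k)*\pi_1(M\setminus D_{k+1}).
$$
Map this group onto $Q_1\times\dots\times Q_k$, sending the first and last factors to the identity. Let $\hat M$ be the corresponding regular cover, and let $d$ be its degree.

The spheres $S_1,\dots,S_{k+1}$ lift to $(k+1)d$ disjoint spheres. They cut $\hat M$ into
$$
2d+\sum_{j=1}^k\frac{d}{|Q_j|}\le2d+\frac{kd}{2}
$$
pieces. Consider the connected graph whose vertices are the pieces and whose edges are the spheres. More than $(k/2-1)d$ edges lie outside a spanning tree, and the union of the corresponding spheres does not disconnect $\hat M$. For large $k$ this contradicts Lemma \ref{l-cover}, and the claim is proved.

By (D), $P_j$ is diffeomorphic to $\SS^2\times[0,1]$ for all large $j$, and the lemma follows.
\end{proof}

The last estimate is of a known type (compare \cite{litam}). We include a proof in the form that we need.

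\begin{lemma}\label{l-green}
If $M$ has cubic volume growth, then it is non-parabolic and $G\le C/r$ for large $r$.
\end{lemma}

\begin{proof}
Write the volume element in polar coordinates at $o$ as $J(v,r)\,dv\,dr$, with $J=0$ beyond the cut locus. By the Riccati inequality, $J(v,r)/(r-r_0)^2$ is non-increasing for $r>r_0$. Its limit vanishes unless $v$ is the direction of a ray. Dominated convergence gives two consequences:
\begin{itemize}
\item[(a)] there is a set $\Theta$ of directions of rays, of positive measure, such that $J(v,r)\ge cr^2$ for $v\in\Theta$ and $r\ge2r_0$;
\item[(b)] the points of $B_{4s}(o)$ which lie on no ray from $o$ form a set of volume $o(s^3)$.
\end{itemize}
Let $\varphi$ be smooth on $\{r\ge r_0\}$ and tend to zero at infinity. By (a) and the Cauchy--Schwarz inequality along the rays, for $s\ge2r_0$,
\begin{equation}\label{cap}
\int_\Theta\varphi(\exp_o sv)^2\,dv\le\frac Cs\int_\Theta\int_s^\infty|\nabla\varphi|^2J\,dr\,dv .
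\end{equation}
So large balls have positive capacity and $M$ is non-parabolic.

Let $Z_k$ be the union of $\Gamma_k$ and of the segments $s_k-1\le r\le3s_k$ of the rays with directions in $\Theta$. Each segment meets $\Gamma_k$, so $Z_k$ is connected. We apply \eqref{cap} to $\varphi=G$ with $s=s_k+2$. Beyond this radius the rays lie in $U_k\subset\{G\le G_k\}$. By \eqref{chain} and \eqref{energy} we obtain $G_k^2\le CG_k/s_k$, that is,
\begin{equation}\label{Gk}
G\le C/s_k\qquad\text{on }U_k .
\end{equation}

It remains to show that, for large $k$,
\begin{equation}\label{dead}
U_k\cap\{r\ge3s_k\}\subset U_{k+1}.
\end{equation}
Let $y$ belong to the left-hand side. A minimizing geodesic from $o$ to $y$ crosses $\Gamma_k$; let $x$ be its point with $r=3s_k$. Adding the segment $s_k-1\le r\le3s_k$ of this geodesic to $Z_k$ gives a connected set containing $x$. By (a), this set has volume at least $cs_k^3$. By (A) and \eqref{chain}, $|B_{s_k/20}(x)|\ge cs_k^3$. For large $k$, (b) shows that this ball meets a ray from $o$. Then $y$ is connected to infinity inside $\{r>s_{k+1}+1\}$, which proves \eqref{dead}.

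Fix a large $k_0$. By induction, a point $y\in U_{k_0}$ with $3s_k\le r(y)<3s_{k+1}$, $k\ge k_0$, lies in $U_{k+1}$. The lemma now follows from \eqref{Gk}.
\end{proof}

\subsection{Asymptotic flatness}

\begin{proof}[Proof of Theorems \ref{t-dich} and \ref{t-af}]
There is nothing to prove if $N$ is compact. Otherwise, by Lemma \ref{l-complete} and \eqref{ric3}, $\gamma$ is complete and $\Ric_\gamma\ge0$. Filling $\partial N$ with handlebodies, extending $\gamma$ and applying (A), we see that $N$ has finitely many ends.

Fix an end. Let $E$ be a closed connected neighbourhood of it, with compact, smooth, non-empty boundary and with no other end. Glue to $E$ a compact manifold $M_0$ so as to obtain an orientable manifold $M$ without boundary. Extend $\gamma$ to $M$ and pick $o$ in the interior of $M_0$. Then $M$ is as in Subsection \ref{ss-ends}, and it is parabolic if and only if the end is. We show that the following are equivalent:
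\begin{itemize}
\item[(1)] the end is non-parabolic;
\item[(2)] the end has a neighbourhood diffeomorphic to $\RR^3$ minus a ball;
\item[(3)] the end is asymptotically flat.
\end{itemize}
By Lemma \ref{l-top}, (1) implies (2). By definition, (3) implies (2).

Assume (2). In dimension three, the curvature tensor of a metric with $\Ric\ge0$ is bounded by a multiple of the scalar curvature. So the curvature of $\gamma$ is bounded by $Ce$ on $E$, and $e=O(r^{-2})$ by Lemma \ref{l-curv}. By (B), $M$ has cubic volume growth. Lemma \ref{l-green} then gives (1), together with $G\le C/r$.

By Lemma \ref{l-curv}, the function $e^{1/4}$ tends to zero at infinity and is subharmonic where it is positive. Choose $C$ with $e^{1/4}\le CG$ on $\partial E$. The maximum principle gives the same inequality on $E$, hence
\begin{equation}\label{decay}
4|dw|^2+u^{-4}|\omega|^2=e\le Cr^{-4}.
\end{equation}
In particular the curvature of $\gamma$ is $O(r^{-4})$, and (C) applies. The only non-trivial finite subgroup of $O(3)$ acting freely on $\SS^2$ is $\{\pm1\}$, which is excluded by orientability. We thus have coordinates on the end in which $\gamma$ satisfies the first condition in \eqref{af}, and we may take $\alpha\le1$.

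In these coordinates $r$ is comparable to $|x|$. By \eqref{decay}, $w=w_\infty+O(|x|^{-1})$ for a finite constant $w_\infty$. After rescaling $X$ and the coordinates we may assume $w_\infty=0$. Since $h=u^{-2}\gamma$ and $*_hF=u^{-3}\omega$, all the conditions in \eqref{af} now follow from \eqref{decay}. This proves (3).
\end{proof}

\section{Higher dimensions}\label{sec4}

We turn to Theorem \ref{t-hd}. Suppose that $(\MM^{n+1},g)$ is connected and geodesically complete, that $\Ric_g=\lambda g$ with $\lambda>0$, and that $X$ is a timelike Killing field. The flow of $X$ is complete, as is that of any Killing field on a geodesically complete manifold \cite[Chapter 9]{oneill}.

Since there may be no quotient manifold, we work on $\MM$. We regard
$$
h=g+u^{-2}X^\flat\otimes X^\flat\qquad\text{and}\qquad\gamma=u^2h
$$
as semi-definite tensors on $\MM$; they induce Riemannian metrics on the local quotients. Operators and norms without a subscript refer again to $h$. A curve is \emph{horizontal} if it is orthogonal to $X$. We also use the Riemannian metric $\hat h=h+u^{-2}X^\flat\otimes X^\flat$. The following fact is known \cite{and1,chen}.

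\begin{lemma}\label{l-hat}
The metric $\hat h$ is complete.
\end{lemma}

\begin{proof}
Suppose not, and let $a(x)<\infty$ be the supremum of the radii of the compact $\hat h$-balls centred at $x$. The function $a$ is $1$-Lipschitz and invariant under the flow of $X$. By the Hopf--Rinow argument, from any point $p$ there is an inextendible unit speed $\hat h$-geodesic $c:[0,a(p))\to\MM$, and along it $a(c(s))=a(p)-s$. So $c$ minimizes the distance from $p$ to the orbit of $c(s)$, and hence it is horizontal. The horizontal geodesics of $\hat h$ and of $g$ coincide, since both are the horizontal lifts of the geodesics of the local quotients. Therefore $c$ extends, a contradiction.
\end{proof}

We check that the constructions of Section \ref{sec2} remain available. By sliding its points along the flow of $X$, any curve can be made horizontal without changing its initial point, its $h$-length or its $\gamma$-length. Fix $p\in\MM$, and let $\Omega_\ell$ be the open, flow-invariant set of points joined to $p$ by a curve of $h$-length less than $\ell$. Every orbit in $\Omega_\ell$ meets the closed $\hat h$-ball of radius $\ell$ about $p$, which is compact by Lemma \ref{l-hat}. Thus $u$ is bounded away from zero on $\Omega_\ell$. Moreover $\Omega_\ell\ne\MM$, for otherwise $u$ would attain its minimum, which \eqref{e2} forbids.

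A minimizing sequence for the $\gamma$-length of curves from $p$ to $\MM\setminus\Omega_\ell$ can be taken horizontal and contained in $\overline\Omega_\ell$. It then has bounded $\hat h$-length. So there is a horizontal minimizer $c_\ell$, of $\gamma$-length $L(\ell)$ and of $h$-length at least $\ell$, which projects to a $\gamma$-geodesic in each local quotient. The formulas for the first and second variation are computed in the local quotients, and are unchanged. Hence $\II\ge0$ on $c_\ell$ for functions vanishing at the endpoints, and Lemmas \ref{l-index} and \ref{l-ray} hold with the same proofs.

\begin{proof}[Proof of Theorem \ref{t-hd}]
Assume first that $n\le8$. By Young's inequality,
$$
(n-1)\psi_s^2+(5-n)w_s\psi\psi_s-\frac{9-n}{4}w_s^2\psi^2\le\Big(n-1+\frac{(n-5)^2}{9-n}\Big)\psi_s^2=\frac{16}{9-n}\,\psi_s^2 .
$$
We apply Lemma \ref{l-index} to the arc $s\in[0,\ell]$ of $c_\ell$, with $\psi=\sin(\pi s/\ell)$, and find
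\begin{equation}\label{radius}
\ell\le\pi\sqrt{\frac{8}{(9-n)\lambda}} .
\end{equation}
Since $\ell$ is arbitrary, this is a contradiction.

\smallskip

Now let $n=9$. By \eqref{e2}, $u$ is not constant. We can therefore choose $p$ and $\delta>0$ so that $\delta\le|\nabla w|\le1/\delta$ on $\Omega_\delta$.

We claim that $L(\ell)\to\infty$. If not, consider the geodesic of Lemma \ref{l-ray}. By \eqref{index} and an integration by parts,
$$
2\lambda\int\psi^2\,ds\le8\int\psi_s^2\,ds+2\int w_{ss}\psi^2\,ds\qquad\text{for all }\psi\in C_c^\infty(0,\infty).
$$
For $b$ large there is $\psi_0\in C_c^\infty(0,b)$ with $\int\psi_0^2=1$ and $8\int(\psi_0')^2\le\lambda$. Set
$$
\bar w(\tau)=\int_0^b w(\tau+s)\,\psi_0(s)^2\,ds .
$$
Testing with the translates of $\psi_0$ gives $\bar w''\ge\lambda/2$, so $\bar w(\tau)\to+\infty$. On the other hand, by Jensen's inequality,
$$
e^{\bar w(\tau)}\le(\max\psi_0^2)\int_\tau^{\tau+b}u\,ds\longrightarrow0 .
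$$
This contradiction proves the claim.

We conclude with a variational version of the Omori--Yau argument. For $0<\eps<\delta$, consider
$$
\mathcal E(c)=\eps\,\mathrm{Length}_\gamma(c)+u(\text{endpoint of }c)
$$
on curves issuing from $p$. By the claim, a minimizing sequence stays in some $\Omega_{\ell_0}$. As before, there is a horizontal minimizer. It is not constant, because $|du|_\gamma=|\nabla w|>\eps$ at $p$. It is therefore a $\gamma$-geodesic; let $\ell$ be its $h$-length and $x$ its endpoint.

The first variation gives $\nabla_\gamma u=-\eps\,\partial_\sigma$ at $x$, that is,
$$
|\nabla w|(x)=\eps,\qquad w_s(\ell)=-\eps .
$$
In particular $x\notin\Omega_\delta$, so $\ell\ge\delta$. Prolonging or shortening the geodesic shows that $\nabla^2_\gamma u(\partial_\sigma,\partial_\sigma)\ge0$ at $x$.

Take $\psi=\min\{s/\delta,1\}$ and $\varphi=u^{1/2}\psi$. Vary the geodesic by the exponential map of $\gamma$ in the directions $\varphi E_i$, where $E_1,\dots,E_8$ is a parallel orthonormal normal frame. Summing the second variations of $\mathcal E$, we get
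\begin{equation}\label{second}
0\le\eps\,\II(\varphi)+u\big(\Delta_\gamma u-\nabla^2_\gamma u(\partial_\sigma,\partial_\sigma)\big)(x)\le\eps\,\II(\varphi)+(u\Delta_\gamma u)(x).
\end{equation}
By \eqref{e2}, at $x$ we have
$$
u\Delta_\gamma u=\frac{\Delta u}{u}+7|\nabla w|^2\le-\lambda+7\eps^2 .
$$
By \eqref{index},
$$
\II(\varphi)\le\int_0^\delta\big(8\psi_s^2-4w_s\psi\psi_s\big)\,ds-6\eps\le\frac{10}{\delta}-6\eps .
$$
Inserting these bounds into \eqref{second} gives $\lambda\le10\,\eps/\delta+\eps^2$. This is false for small $\eps$, and the proof is complete.
\end{proof}

\begin{rem}
For $n\le8$ the argument is local. It shows that in a complete stationary solution with $\lambda>0$ every point lies within the distance \eqref{radius} of the boundary, so that $N$ is compact. For $n\ge10$ the coefficient of $w_s^2\psi^2$ in \eqref{index} is positive, and the method gives no conclusion.
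\end{rem}

\end{document}
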